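# Knot group epimorphisms can increase the crossing number exponentially

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that if the group of a 2-bridge knot $K$ maps onto the group of another knot $K'$, then $c(K')\le c(K)/3$. This was a partial answer to the question whether $c(K')\le c(K)$ holds for every epimorphism of knot groups. We settle that question in the negative. Even when both knots are hyperbolic and $K$ has bounded bridge number, $c(K')$ can be exponentially large in $c(K)$. So can the bridge number and the meridional rank of $K'$.

## 1. Introduction

For a knot $K\subset S^3$, write $G(K)$ for its group, $c(K)$ for its crossing number and $b(K)$ for its bridge number. Its *meridional rank* $\operatorname{mr}(K)$ is the least number of meridians that generate $G(K)$. Nontrivial knots satisfy $\operatorname{mr}(K)\le b(K)\le c(K)$.

**Question** (Kitano–Suzuki; see [7, §3] and [17, §1]). If there is an epimorphism $G(K)\to G(K')$, is $c(K)\ge c(K')$?

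### Previous results

Horie, Kitano, Matsumoto and Suzuki [7] verified the inequality for meridional epimorphisms between prime knots with at most 11 crossings. Suzuki [17] proved $c(K)\ge 3c(K')$ when $b(K)=2$ and $K'\ne K$. The constant 3 is attained for every 2-bridge target.

For 2-bridge sources, Hoste, Ocana Mercado and Shanahan [8] bounded $c(K)$ from below in terms of the number of targets, and Suzuki and Tran [18] proved a genus analogue. The target is then 2-bridge or trivial, by Boileau, Boyer, Reid and Wang [2].

For arbitrary sources, Agol and Liu [1] proved that a knot group maps onto only finitely many knot groups. Sánchez-Peralta [14] recently proved Simon's genus inequality $g(K)\ge g(K')$. Simon also proposed a strict inequality for the number of meridian generators [11, Problem 1.12(A)]. As recalled in [14], this fails for certain $(2,p)$-torus knots, but in those examples the two meridional ranks are equal.

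### The new result

**Theorem 1.** *There are a constant $B$ and, for every $N\ge1$, hyperbolic knots $K_N,J_N$ and an epimorphism $G(K_N)\to G(J_N)$ such that*
$$b(K_N)\le B,\qquad c(K_N)\le BN,\qquad c(J_N)\ge b(J_N)\ge \operatorname{mr}(J_N)\ge 5^N .$$

The following consequences are immediate.

**Corollary 2.** *Consider epimorphisms $G(K)\to G(K')$ with $K$ and $K'$ hyperbolic.*

1. *The Question has a negative answer.*
2. *Suzuki's bound $c(K')\le c(K)/3$ for $b(K)=2$ has no subexponential analogue for $b(K)\le B$. That is, no function $f(n)=e^{o(n)}$ satisfies $c(K')\le f(c(K))$ in that class.*
3. *Neither $b(K')$ nor $\operatorname{mr}(K')$ is bounded by any function of $b(K)$. In particular, the non-strict form $\operatorname{mr}(K)\ge\operatorname{mr}(K')$ of Simon's inequality is false.*

For large $N$ our epimorphisms do not send meridians to meridians, since $\operatorname{mr}(J_N)>b(K_N)$. We do not settle the variant of the Question restricted to meridional epimorphisms, and we have not computed $B$.

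### Method

We construct links $A\cup C_N$ in $S^1\times S^2$ in which each component, taken alone, is equivalent to $S^1\times\{\mathrm{pt}\}$. Surgery on $A$ turns $C_N$ into a knot in $S^3$.

Seen from the complement of $A$, the curve $C_N$ is exponentially complicated, and this forces large meridional rank (§4). Seen from the complement of $C_N$, the curve $A$ has only $O(N)$ crossings. We use this second view to build a small knot whose group maps onto the group of $C_N$, with its meridian going to the meridian of $A$ (§3).

Section 3 is a quantitative form of the realization theorem of González-Acuña [4] and Johnson [9], which Cha and Suzuki [3] used to produce non-meridional epimorphisms. Hiding exponential complexity between a braid and its inverse is an idea of Hass, Snoeyink and Thurston [5]. Section 4 gives an algebraic counterpart of Ozawa's waist inequality [13], using Whitehead-graph and folding ideas as in Stallings [15, 16].

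## 2. Quoted results

Call a compact orientable 3-manifold *simple* if it is irreducible, is not a ball, has incompressible boundary, and contains no essential annulus or torus. We use standard 3-manifold topology and the following results.

**(K)** (Kawauchi [10, Theorem 1.1], almost identical imitations.) Let $L$ be a proper compact 1-submanifold of a compact connected oriented 3-manifold $M$. Assume $L$ meets each sphere component of $\partial M$ in at least three points. Then there are a proper 1-submanifold $L^*\subset M$ and a map $q\colon(M,L^*)\to(M,L)$ with these properties:

- The exterior of $L^*$ is hyperbolic of finite volume, with its non-torus boundary totally geodesic. In particular it is simple.
- The map $q$ is a diffeomorphism over $\partial M$ and over a tubular neighbourhood of $L$.
- For every component $a^*$ of $L^*$, the pairs $(M,L^*-a^*)$ and $(M,L-q(a^*))$ are diffeomorphic.

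**(T)** (Thurston [19].) A knot whose exterior has no essential torus is trivial, a torus knot, or hyperbolic. So a knot with simple exterior is hyperbolic. If a finite-volume hyperbolic manifold with geodesic boundary has one cusp, then all but finitely many of its Dehn fillings are simple. (Apply the hyperbolic Dehn filling theorem to the double.)

**(M)** (Myers [12, Lemma 2.1].) Glue two simple manifolds along connected boundary subsurfaces of negative Euler characteristic. If these subsurfaces and their complements in the boundaries are incompressible, then the result is simple.

**(AL)** There is no infinite chain $G_1\to G_2\to\cdots$ of non-injective epimorphisms of knot groups. Indeed, two of the groups would be isomorphic by [1], whereas knot groups are residually finite [6] and hence Hopfian.

## 3. Small knots mapping onto a given group

A *move* on a tuple $(g_0,\dots,g_k)$ of group elements replaces one entry $g_i$ by $g_j^{\pm1}g_ig_j^{\mp1}$, for some $j\neq i$. Moves are reversible and preserve the subgroup generated by the tuple.

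**Lemma 3.** *For every $k\ge1$ there is a constant $B_1(k)$ with the following property. Let $g_0,\dots,g_k$ generate a group $G$. Suppose that for each $i\ge1$, some sequence of at most $L$ moves takes $(g_0,\dots,g_k)$ to a tuple whose $0$th and $i$th entries are equal. Then $G$ is a quotient of $G(K)$ for a hyperbolic knot $K$ with*
$$b(K)\le B_1(k),\qquad c(K)\le B_1(k)(L+1).$$

*Proof.* The braid group on $2k+2$ strands acts on $G^{2k+2}$ on the right. The generator $\sigma_j$ acts on positions $j,j+1$ by the Wirtinger rule $(x,y)\mapsto(xyx^{-1},x)$. Put
$$\hat g=(g_0,g_0^{-1},\dots,g_k,g_k^{-1}).$$
If a braid fixes $\hat g$, then the Wirtinger presentation gives an epimorphism from the group of its plat closure onto $G$.

An adjacent pair of strands labelled $(x,x^{-1})$ can cross a neighbouring strand labelled $y$ in two ways, each using two crossings. Passing over it changes no label. Passing under it leaves $y$ unchanged and conjugates the pair by $y$ or $y^{-1}$, according to the direction.

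To realize a move, carry pair $i$ over the intervening strands to the strand labelled $g_j$. Circle that strand once in the appropriate direction, and carry the pair back over the others. This is a pure braid with at most $8k$ crossings.

For $i\ge1$, let $\gamma_i$ be the braid that first realizes the given sequence of moves, and then carries pair $i$ over the intervening strands into positions $2,3$. The first two entries of $\hat g\gamma_i$ are equal, so $\sigma_1$ fixes this tuple. Hence $\beta_i=\gamma_i\sigma_1\gamma_i^{-1}$ fixes $\hat g$. The permutation of $\beta_i$ is the transposition $(1,\ 2i+1)$.

The braid $\beta=\beta_1\cdots\beta_k$ fixes $\hat g$ and has at most $16k^2(L+1)$ crossings. It permutes the odd positions cyclically and fixes the even positions. So its plat closure is a knot $K^0$, and $G(K^0)$ maps onto $G$.

Now apply (K) to the trivial $(k+1)$-string tangle in a ball, identifying the boundaries by $q$. Replace both the caps and the cups of the plat by the resulting tangle, and call the new knot $K$. Two copies of $q$ give a proper degree-one map from the exterior of $K$ to that of $K^0$. Thus $G(K)$ maps onto $G(K^0)$.

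The exterior of $K$ is the union of two simple tangle exteriors along a $(2k+2)$-holed sphere. This surface and its complementary annuli are $\pi_1$-injective in the boundaries, so they are incompressible. By (M) and (T), $K$ is hyperbolic. The replacement tangle depends only on $k$, so the numbers of crossings and of maxima that it contributes depend only on $k$. ∎

Let $V=(\mathbb R/\mathbb Z\times I)\times I$ be a solid torus. Draw links in $V$ on the annulus $\mathbb R/\mathbb Z\times I$. A *turning point* of a diagram is a critical point of the $\mathbb R/\mathbb Z$ coordinate. An *$(s,n)$-diagram* is a generic diagram with at most $n$ crossings, at most $s$ turning points, and at most $s$ points on $\{0\}\times I$.

**Proposition 4.** *For every $s$ there is a constant $B_2(s)$ with the following property. Let $A\cup\ell\subset V$ be a two-component link with an $(s,n)$-diagram, and suppose $\ell$ generates $\pi_1(V)$. Then*
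$$G=\pi_1(V-A)/\langle\!\langle\ell\rangle\!\rangle$$
*is a quotient of $G(K)$ for a hyperbolic knot $K$ with $b(K)\le B_2(s)$ and $c(K)\le B_2(s)(n+1)$.*

*Proof.* Put the base point on the top face of $V$, and let $\tau$ be the positive generator of the fundamental group of that face. Orient $A$, and orient $\ell$ to have winding number $+1$. Lift the diagram to a periodic diagram $\tilde A\cup\tilde\ell$ in $\mathbb R\times I$.

The top face of the cover is simply connected. So each point $p\in\tilde A$ other than an undercrossing has a well-defined Wirtinger meridian. Write $\mu(p)$ for its image in $G$. These elements together with $\tau$ generate $G$, and
$$\mu(p+1)=\tau\mu(p)\tau^{-1}.\tag{1}$$

For a path $\omega$ in $\tilde A$ or $\tilde\ell$, let $W(\omega)$ be the usual ordered, signed product of the meridians of the arcs of $\tilde A$ under which $\omega$ passes. If $\omega$ runs in $\tilde A$ from $p$ to $p'$, then
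$$\mu(p')=W(\omega)^{-1}\mu(p)W(\omega).\tag{2}$$

Let $\omega_A$ and $\omega_\ell$ be lifts of the loops $A$ and $\ell$, each traversed once. Each crosses $\mathbb Z\times I$ at most $s$ times, so we may take both inside $R=[0,s+1]\times I$. The loop $\ell$ represents a conjugate of $W(\omega_\ell)\tau$. Therefore, in $G$,
$$\tau=W(\omega_\ell)^{-1}.\tag{3}$$

*The generating tuple.* Cut $\tilde A\cap R$ at its turning points into horizontally monotone strands, numbered $1,\dots,k$. Each has its left end on $\{0\}\times I$ or at a turning point, so $k\le s+2s(s+1)$.

For generic $\xi\in[0,s+1]$, define $S(\xi)\in G^k$ as follows. Its $i$th entry is $\mu(p)$, where $p$ is the point of strand $i$ whose horizontal coordinate is closest to $\xi$. When $\xi$ passes a self-crossing of $\tilde A$, the tuple changes by one move. Otherwise it does not change. A monotone sweep of $\xi$ therefore costs at most $(s+1)n$ moves.

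It follows that the subgroup generated by $S(0)$ contains $\mu(p)$ for all $p\in \tilde A\cap R$. By (3) it contains $\tau$, and by (1) it equals $G$. Let $g_0$ be the meridian at the initial point of $\omega_A$. We will apply Lemma 3 to $(g_0;S(0))$.

*Conjugating the $0$th entry.* Let $\omega$ be a subpath of $\omega_A$ or $\omega_\ell$. Start from any tuple $(h;S(0))$. Let $\xi$ travel from $0$ to the start of $\omega$, follow the horizontal coordinate of $\omega$, and return to $0$, updating $S(\xi)$ throughout.

Whenever $\omega$ passes under an arc of $\tilde A$, the meridian of that arc is an entry of the current tuple. Use one extra move to conjugate the $0$th entry by it, with the appropriate sign. This *pass* has the effect
$$(h;S(0))\longmapsto\big(W(\omega)^{-1}hW(\omega);S(0)\big).$$
It consists of at most $s+3$ monotone sweeps and $n$ extra moves, so of at most $(s+2)^2n$ moves. By (3), the pass along $\omega_\ell$ and its reverse conjugate the $0$th entry by $\tau^{\pm1}$.

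Every entry of $S(0)$ has the form $\mu(p+j)$ with $p\in\omega_A$ and $|j|\le s+1$. By (2), one pass turns $g_0$ into $\mu(p)$. By (1), another $|j|$ passes turn it into $\mu(p+j)$. So Lemma 3 applies with $L=(s+2)^3n$. ∎

## 4. A lower bound for meridional rank

Let $F$ be the free group on $t,a$. A cyclically reduced word $w\in F$ is *$m$-full*, where $m\ge1$, if each of the twelve reduced words of length two occurs at least $m$ times in the cyclic word $w$.

Let $Y$ be a simple manifold whose boundary is a closed surface of genus two. Say that a knot $J\subset S^3$ has *type $(Y,w)$* if:

- $J$ lies in the interior of a genus-two handlebody $H\subset S^3$ whose exterior is homeomorphic to $Y$; and
- some isomorphism $\pi_1(H)\cong F$ takes the class of $J$, suitably oriented, to a conjugate of $w$.

Throughout this section, $J$ has type $(Y,w)$, the word $w$ is $m$-full, and $\Sigma=\partial H$.

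**Lemma 5.** *Let $U\le\pi_1(H-J)$ be generated by fewer than $m$ meridians of $J$. Then no nontrivial element of $\pi_1(\Sigma)$ maps into $U$. In particular, $\pi_1(\Sigma)\to\pi_1(H-J)$ is injective.*

*Proof.* The universal cover $\tilde H$ is a thickening of the Cayley tree of $F$. The preimage $\tilde J$ is a locally finite family of lines, indexed by the cosets of $\langle w\rangle$. Each line has the same two ends as the corresponding translate of the axis of $w$.

Each generator of $U$ lifts to a meridian of one line. Let $\tilde J'$ be the union of all the remaining lines. It omits fewer than $m$ lines of $\tilde J$. Every element of $U$ lifts to a loop that is null-homotopic in $\tilde H-\tilde J'$.

Suppose the lemma fails. Then $\pi_1(\partial\tilde H)\to\pi_1(\tilde H-\tilde J')$ is not injective. The loop theorem gives a properly embedded disc $D\subset\tilde H-\tilde J'$ whose boundary is essential in $\partial\tilde H$.

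The disc $D$ separates $\tilde H$. Neither side is compact, since otherwise $\partial D$ would bound a disc in the planar surface $\partial\tilde H$. Colour each end of the tree according to its side of $D$. Both colours occur.

Root the tree, and call a vertex *mixed* if ends of both colours lie beyond it. The root is mixed. Only finitely many vertices are mixed, because $D$ is compact. A mixed vertex $v$ farthest from the root has children $v',v''$ such that all ends beyond $v'$ have one colour and all ends beyond $v''$ have the other.

The path $v'vv''$ spells a reduced word of length two. Each occurrence of this word in the cyclic word $w$ gives a line of $\tilde J$ whose axis contains $v'vv''$. Distinct occurrences give distinct cosets, and hence distinct lines. Each such line has ends of different colours, so it meets $D$. Thus $D$ meets at least $m$ lines, a contradiction. ∎

**Proposition 6.** $\operatorname{mr}(J)\ge m$.

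*Proof.* By Lemma 5 and the simplicity of $Y$, the group $G=G(J)$ is an amalgamated product
$$G=\pi_1(Y)*_{\pi_1(\Sigma)}\pi_1(H-J).$$
Let $\mathcal T$ be its Bass–Serre tree. A *meridian at* the vertex $\gamma\pi_1(H-J)$ is an element $\gamma\mu\gamma^{-1}$, where $\mu$ is any meridian in $\pi_1(H-J)$. There are no meridians at vertices of the other type. Every meridian of $G$ is a meridian at some vertex. Lemma 5 gives:

$(*)$ A subgroup generated by fewer than $m$ meridians at a vertex acts freely on the edges at that vertex.

Suppose $\operatorname{mr}(J)<m$. Then there are a finite tree $\Lambda$, a map $f\colon\Lambda\to\mathcal T$ taking edges to edges, and for each vertex $x$ of $\Lambda$ a set $S_x$ of meridians at $f(x)$, such that
$$\sum_x|S_x|<m\qquad\text{and}\qquad\bigcup_xS_x\ \text{ generates }G .$$
For example, take a subtree of $\mathcal T$ containing a vertex for each generating meridian. Choose such data with the fewest edges, and put $U_x=\langle S_x\rangle$.

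*Claim. If $e,e'$ are edges at $x$ and $u\in U_x$ satisfies $uf(e)=f(e')$, then $e=e'$ and $u=1$.*

Suppose $e\ne e'$. On the branch of $\Lambda$ at $x$ that contains $e$, replace $f$ by $uf$. For each vertex $y\ne x$ of that branch, replace $S_y$ by $uS_yu^{-1}$. The sets still generate $G$, because $S_x$ is unchanged. Now $e$ and $e'$ have the same image. Identify them, and unite the sets at their far endpoints. This gives admissible data with fewer edges, a contradiction. So $e=e'$, and then $u=1$ by $(*)$. This proves the claim.

Fix $x_0$ with $S_{x_0}\neq\emptyset$, and let $\gamma\in G$ fix $f(x_0)$. Write
$$\gamma=u_0u_1\cdots u_p,\qquad u_j\in U_{x_j},\quad x_p=x_0,$$
with $p$ minimal. Then $x_j\ne x_{j+1}$ for $j<p$, and $u_j\ne1$ for $0<j<p$.

If $p>0$, the paths
$$u_0\cdots u_j\,f([x_j,x_{j+1}]),\qquad 0\le j<p,$$
concatenate to a path of positive length from $f(x_0)$ to $\gamma f(x_0)=f(x_0)$. By the claim, this path does not backtrack, either within a piece or at a junction. That is impossible in a tree. So $p=0$.

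Thus $U_{x_0}$ is the whole stabilizer of $f(x_0)$. This contradicts $(*)$, since edge stabilizers are nontrivial. ∎

The next lemma makes the target hyperbolic while keeping this bound.

**Lemma 7.** *Suppose also that $w$ has $t$-exponent sum $1$. Then $G(J)$ maps onto the group of a hyperbolic knot of type $(Y,w)$.*

*Proof.* The exterior of $J$ contains the closed incompressible genus-two surface $\Sigma$. So $J$ is neither trivial nor a torus knot. If $J$ is not hyperbolic, its exterior contains an essential torus $T$. By (AL), it suffices in that case to find a non-injective epimorphism $G(J)\to G(J')$ with $J'$ of type $(Y,w)$.

Isotope $T$ to meet $\Sigma$ minimally. Since $Y$ contains no essential annulus or torus, $T\subset H-J$. The torus $T$ splits $S^3$ into a solid torus $X\supset J$ and a nontrivial knot exterior $E$. The connected manifold $Y$ lies in one of them.

*Case 1: $Y\subset E$.* Then $X\subset H$. Let $J'$ be the core of $X$. In $\pi_1(H)$, the class of $J$ is conjugate to $[J']^d$, where $d$ is the winding number of $J$ in $X$. The exponent sum forces $d=\pm1$. So $J'$ has type $(Y,w)$, and $\pi_1(T)\to H_1(X-J)$ is an isomorphism.

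Abelianizing the second factor of $G(J)=\pi_1(E)*_{\pi_1(T)}\pi_1(X-J)$ therefore gives an epimorphism onto $\pi_1(E)=G(J')$. It is not injective: since $T$ is not boundary-parallel, $\pi_1(T)$ is a proper subgroup of $\pi_1(X-J)$.

*Case 2: $Y\subset X$.* Then $E\subset H-J$. There is a degree-one map from $E$ to a solid torus $E'$ that is a homeomorphism on the boundary and sends the Seifert longitude to a meridian. Replacing $E$ by $E'$ gives $S^3$ again. Let $J'$ be the image of $J$, and let $H'=(H-E)\cup E'$. The exterior of $H'$ is still $Y$.

Extending the map by the identity gives epimorphisms $G(J)\to G(J')$ and $\pi_1(H)\to\pi_1(H')$. The first is not injective, because the nonabelian subgroup $\pi_1(E)$ has cyclic image.

The second shows that $\pi_1(\partial H')\to\pi_1(H')$ is onto. Also $H'$ is irreducible, being a submanifold of $S^3$ with connected boundary. Hence $H'$ is a genus-two handlebody. Since $F$ is Hopfian, $\pi_1(H)\to\pi_1(H')$ is an isomorphism. It takes $[J]$ to $[J']$, so $J'$ has type $(Y,w)$. ∎

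## 5. Proof of Theorem 1

Let $Z=S^1\times S^2$. Call a knot in $Z$ *standard* if some diffeomorphism of $Z$ takes it to $S^1\times\{\mathrm{pt}\}$. The exterior of a standard knot is a solid torus whose inclusion into $Z$ is a $\pi_1$-isomorphism. Surgery on a standard knot along any longitude gives $S^3$.

All choices in Steps 1–3 are independent of $N$.

### Step 1. The surgery curve

*There are a genus-two Heegaard handlebody $H\subset Z$, a standard knot $A\subset Z-H$, and a longitude $\ell$ of $A$, such that $H$ has simple exterior $Y$ in the 3-sphere obtained by surgery along $\ell$.*

Write a genus-two Heegaard handlebody of $Z$ as a ball $D^3$ together with neighbourhoods of two arcs. Take a standard knot disjoint from it. Apply (K) to the two arcs and the knot in $Z-\operatorname{int}D^3$. This gives two new arcs and a knot $A$.

By the deletion property in (K), the ball and the new arcs still form a Heegaard handlebody $H$, and $A$ is still standard. The exterior of $H\cup A$ is hyperbolic. By (T), all but finitely many longitudes $\ell$ have the required property.

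Identify $\pi_1(H)$ with $F$ so that the surjection $\pi_1(H)\to\pi_1(Z)=\mathbb Z$ is the $t$-exponent sum.

### Step 2. The curves $C_N$

Take a standard knot $C$ representing $1\in\pi_1(Z)$. Take a small disc $\Delta\subset Z$ such that $\alpha=C\cap\Delta$ is a properly embedded arc in $\Delta$. Choose disjoint discs $\Delta_1,\Delta_2,\Delta_3$ in $\operatorname{int}\Delta-\alpha$, with $\alpha$ separating $\Delta_1$ from the other two. Put
$$P=\Delta-\bigcup_i\operatorname{int}\Delta_i,\qquad Q=P\cup C .$$

Base at the terminal point of $\alpha$. Then $\pi_1(Q)$ is free on $x_1,x_2,x_3,y$, where the $x_i$ are standard generators of $\pi_1(P)$, the loop $y$ avoids $\operatorname{int}\Delta$, and $[C]=yx_1$.

Let $T_{12}$ be the automorphism of $\pi_1(P)$ that sends $x_i$ to $(x_1x_2)x_i(x_1x_2)^{-1}$ for $i=1,2$ and fixes $x_3$. Define $T_{23}$ in the same way, using $x_2x_3$. Both are induced by Dehn twists in $P$. So $\Phi=T_{12}\circ T_{23}^{-1}$ is induced by a diffeomorphism $\varphi$ of $\Delta$ supported in $\operatorname{int}P$.

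Let $C_N\subset Q$ be the knot obtained from $C$ by replacing $\alpha$ with $\varphi^N(\alpha)$. Then
$$[C_N]=y\,\Phi^N(x_1).$$

**Claim.** *The reduced word $\Phi^N(x_1)$ has length at least $5^N$.*

Consider a representation $\rho$ sending each $x_i$ to the reflection of $\mathbb R$ about a point $n_i$. Put $d=n_1-n_2$ and $e=n_2-n_3$. Precomposition with $T_{12}$ adds $2d$ to $n_1$ and $n_2$. Precomposition with $T_{23}^{-1}$ subtracts $2e$ from $n_2$ and $n_3$. So precomposition with $\Phi$ acts by
$$(n_1,d,e)\mapsto(n_1+2d,\ 5d+2e,\ 2d+e).$$

Start with $(n_1,n_2,n_3)=(1,0,0)$. By induction, after $N$ steps we have $e\ge0$, $d\ge5^N$ and $2n_1-1\ge5^N$. Thus $\rho(\Phi^N(x_1))$ moves the point $1/2$ by at least $5^N$. Each $\rho(x_i)$ is an isometry that moves this point by exactly $1$. The claim follows from the triangle inequality.

### Step 3. Placing $Q$ inside $H$

Fix a reduced word $z\in F$ that begins and ends with $a$, has $t$-exponent sum zero, and contains all twelve reduced words of length two. Then $z^{-1}$ also contains all twelve. Define $\theta\colon\pi_1(Q)\to F$ by
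$$\theta(x_i)=t^{2i}zt^{-2i},\qquad\theta(y)=t .$$
This homomorphism is compatible with the maps of both groups to $\pi_1(Z)$.

*After an ambient isotopy of $C\cup\Delta$ in $Z$, we may assume that $Q\subset\operatorname{int}H$ and that the inclusion induces $\theta$, up to conjugation.* The isotopy ignores $H$, $A$ and $\ell$, which stay where they are.

To see this, note that a regular neighbourhood of $Q$ is a handlebody. It is therefore a regular neighbourhood of a wedge of four circles $\Gamma$. Let $\Gamma'$ be a spine of the handlebody $Z-\operatorname{int}H$. By general position, $\Gamma\subset Z-\Gamma'\simeq H$.

The kernel of $\pi_1(Z-\Gamma')\to\pi_1(Z)$ is normally generated by the meridians of the edges of $\Gamma'$. Push a finger of one circle of $\Gamma$ along an arbitrary path and across an edge of $\Gamma'$. This is an isotopy of $\Gamma$ in $Z$. It multiplies the class of that circle by any prescribed conjugate of such a meridian or its inverse, and leaves the other circles unchanged.

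Finitely many finger moves therefore give all four circles the classes prescribed by $\theta$. Now shrink the neighbourhood of $\Gamma$ so that it misses $\Gamma'$, and push it into $H$. This proves the assertion.

### Step 4. The target knots

Now $C_N\subset H$. Let $J_N^0$ be the knot $C_N$, viewed in the 3-sphere obtained by surgery on $A$ along $\ell$.

Write $\Phi^N(x_1)=x_{i_1}^{e_1}\cdots x_{i_r}^{e_r}$ with $e_j\ne0$ and $i_j\ne i_{j+1}$. The class of $C_N$ in $F$ is conjugate to
$$w_N=z^{e_1}\,t^{2(i_2-i_1)}\,z^{e_2}\cdots t^{2(i_r-i_{r-1})}\,z^{e_r}\,t^{2(i_1-i_r)+1}.$$

Every displayed exponent of $t$ is nonzero, so $w_N$ is cyclically reduced. It contains $\sum|e_j|\ge5^N$ disjoint copies of $z^{\pm1}$, so it is $5^N$-full. Its $t$-exponent sum is $1$.

Thus $J_N^0$ has type $(Y,w_N)$. Lemma 7 and Proposition 6 give a hyperbolic knot $J_N$ with
$$G(J_N^0)\twoheadrightarrow G(J_N),\qquad\operatorname{mr}(J_N)\ge5^N.\tag{4}$$

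### Step 5. The source knots

The link $A\cup\ell$ is disjoint from $H\supset Q$. So it meets $\Delta$ only in the interiors of the $\Delta_i$, and we may assume it does so transversely. Choose a thin product neighbourhood $\Delta\times[-2,2]$ of $\Delta=\Delta\times\{0\}$ that meets $C$ only in $\alpha$ and meets $A\cup\ell$ in vertical arcs.

Choose an isotopy $\varphi_u$ of $\Delta$, for $1\le u\le2$, from $\varphi_1=\varphi$ to $\varphi_2=\mathrm{id}$, fixed near $\partial\Delta$. It need not preserve the $\Delta_i$. Define a homeomorphism $h$ of $Z$ to be the identity outside $\Delta\times[-2,2]$, and inside by
$$h(x,u)=\begin{cases}(\varphi(x),u),&|u|\le1,\\ (\varphi_{|u|}(x),u),&1\le|u|\le2.\end{cases}$$

Then $h^N(C)=C_N$. Put $A_N\cup\ell_N=h^{-N}(A\cup\ell)$, and let $V$ be the solid torus exterior of a thin neighbourhood of $C$. We obtain
$$G(J_N^0)\cong\pi_1\big(Z-(C_N\cup A)\big)/\langle\!\langle\ell\rangle\!\rangle\cong\pi_1(V-A_N)/\langle\!\langle\ell_N\rangle\!\rangle.\tag{5}$$
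The curve $\ell_N$ generates $\pi_1(Z)$, and hence generates $\pi_1(V)$.

Since $\varphi$ is the identity on each $\Delta_i$, the link $A_N\cup\ell_N$ agrees with $A\cup\ell$ outside the two boxes $\Delta\times[1,2]$ and $\Delta\times[-2,-1]$. These are disjoint balls in $V$. Inside them the link consists of braids $\beta^N$ and $\beta^{-N}$, for one fixed pure braid $\beta$.

Fix a diagram of $A\cup\ell$ in $V$ in which the boxes appear as small rectangles. Arrange that they are disjoint from $\{0\}\times I$ and from the rest of the diagram, and that their strands run in the $\mathbb R/\mathbb Z$ direction. Inserting $\beta^{\pm N}$ adds $O(N)$ crossings. It adds no turning points and no points on $\{0\}\times I$. So $A_N\cup\ell_N$ has an $(s,n_N)$-diagram, with $s$ independent of $N$ and $n_N=O(N)$.

By (5) and Proposition 4, there are a constant $B$ and hyperbolic knots $K_N$ with
$$G(K_N)\twoheadrightarrow G(J_N^0),\qquad b(K_N)\le B,\qquad c(K_N)\le BN .$$
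Composing with (4) proves Theorem 1. ∎
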